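\documentclass[5p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Stable domain strings of every knot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every knot and link occurs as a classically stable
$\mathbb{Z}_2$ Wess-Zumino domain string on the surface of a host
soliton in 3+1 dimensions. Any sufficiently large unknotted host of
genus $c+2$ carries all knots with at most $c$ crossings, each as a
single string protected by an energy barrier. Knotted strings on an
axially symmetric ring are instead always saddle points. Finally, with
the back reaction fully included, we construct one Poincar\'e-invariant
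theory of five complex scalar fields which has a stable soliton for
every knot and link.
\end{abstract}

\maketitle

\section{Knotted solitons}

Kelvin's vortex atoms \cite{Kelvin} called for a medium in which any
knot, once tied, would persist. Whether a relativistic field theory can
be such a medium has been explored mostly by computer. Following
Faddeev and Niemi \cite{FN}, Battye and Sutcliffe \cite{BS} found a
trefoil among the Hopfions, and Jennings \cite{Jennings} later found
some cable and hyperbolic knots. More recent examples are linked
vortices in a gauge theory \cite{EHN} and knotted Hopfions in chiral
magnets \cite{KK}.

Eto and Gudnason \cite{EG} took another route. Using a model of
Sutcliffe \cite{Sutcliffe}, they drew domain strings on a ring-shaped
host soliton. With the host frozen, they obtained numerically several
torus knots, each linked with an anti-string, and argued that these are
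long-lived. They also suggested trying hosts of more complicated shape.
Kobayashi and Nitta \cite{KN} found torus knots of sine-Gordon strings
on a dynamical toroidal wall.

Each of these computations gives finitely many knots. On the rigorous
side, Lin and Yang \cite{LY} proved that energy-minimizing Hopfions
exist, without determining their knot types. Arbitrary links can be
prescribed as zeros of oscillator eigenfunctions, and there are related
results for Ginzburg-Landau vortices \cite{EP}, but those constructions
do not produce energy minima. We know of no field theory for which
stable solitons of all knot types have been shown to exist.

In this Letter we construct one. We first prove, in the model of
\cite{EG} with a frozen host, that all knots and links occur as stable
strings (Theorem~\ref{t1} and Corollary~\ref{c1}). We then make the host
dynamical and obtain all of them from a single Lagrangian
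(Theorem~\ref{t2}).

\section{The model}

The Lagrangian is $\mathcal{L}_1[\psi]+\mathcal{L}_2[\psi,\phi]$, where
$\mathcal{L}_1$ supports the host and \cite{Sutcliffe,EG}
\begin{equation}
\mathcal{L}_2=\frac12|\partial_\mu\phi|^2
-\beta^2\left|\eta[\psi]-\frac{\phi^2}{v^2}\right|^2 .
\label{L2}
\end{equation}
The function $0\le\eta\le1$ peaks on the surface of the host. We use
units in which $v=1$ and $\beta=\frac12$. On a frozen host the static
energy is
\[
E_\eta[\phi]=\int_{\R^3}\tfrac12|\nabla\phi|^2+\tfrac14|\eta-\phi^2|^2,
\]
defined for $\phi\in L^4$ with $\nabla\phi\in L^2$.

Since $E_\eta$ is the squared $L^2$ norm of
$(\nabla\phi/\sqrt2,(\eta-\phi^2)/2)$, it is weakly lower
semicontinuous, and weak convergence together with convergence of the
energy implies strong convergence. For the same reason $\sqrt{E_\eta}$
is Lipschitz in $\eta\in L^2$. For $\phi=\phi_1+i\phi_2$ we have
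\begin{equation}
|\eta-\phi^2|^2=(\eta-\phi_1^2)^2+2(\eta+\phi_1^2)\phi_2^2+\phi_2^4,
\label{im}
\end{equation}
so an imaginary part always costs energy. If $\tau\phi$ denotes
$\phi_1$ truncated to $[-1,1]$, then
\begin{equation}
E_\eta[\phi]\ge E_\eta[\tau\phi]
+c\int|\nabla(\phi-\tau\phi)|^2+|\phi-\tau\phi|^4 .
\label{trunc}
\end{equation}
In estimates, $c$ and $C$ are positive constants that may change from
line to line.

Let $\Sigma\subset\R^3$ be any smooth, closed, connected, embedded
surface. The host surface is its dilation $\Sigma_R=R\Sigma$, and $z$ is
the signed distance to $\Sigma_R$. We assume that $\eta=\eta_R$ is
smooth and that, for each $K$,
\[
\eta_R\le\frac{C}{(1+|z|)^2},\qquad
\lim_{R\to\infty}\,\sup_{|z|\le K}|\eta_R-h(z)|=0,
\]
with a smooth profile $h\not\equiv0$. Thus the host is large and its
wall is uniform: no track for the string is marked on it.

The \emph{domain string} of a real field is
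$Z=\{\phi=0\}\cap\Sigma_R$. It is \emph{regular} if the tangential
gradient of $\phi$ is nonzero on $Z$, in which case $Z$ is a link.

A \emph{well} is a closed set of configurations with two properties.
First, the infimum of the energy on its boundary exceeds the infimum on
the whole set by a positive amount, the \emph{barrier}. Second, every
minimizing sequence in it has a strongly convergent subsequence, up to
symmetries. We call the minimizers in a well \emph{stable}. They solve
the field equations and have no negative modes. They are also
nonlinearly stable, by the argument of \cite{CL}: conservation of energy
confines a slightly perturbed solution to the well, and the second
property keeps it near the set of minimizers.

\section{Variational calculation}

The guiding idea, due to Kohn and Sternberg \cite{KS}, is that isolated
shortest interfaces produce local minima of the energy. Two further
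points need attention here. The field $\phi$ is massless away from the
host, so its tails decay slowly. Also, a knot type is determined only if
we control the zero set exactly.

We begin with the state without strings.

\begin{lemma}\label{l1}
For large $R$, $E_{\eta_R}$ has a positive minimizer $\rho_R\le1$, with
\begin{equation}
\rho_R\le C(1+|z|)^{-1},\qquad |\nabla\rho_R|\le C\rho_R .
\label{decay}
\end{equation}
In frames centered on and tangent to $\Sigma_R$ at arbitrary points,
$\rho_R$ converges in $C^1_{\rm loc}$ to a function $\rho(z)>0$
determined by $h$.
\end{lemma}

\begin{proof}
Lower semicontinuity gives a minimizer, which we may take in $[0,1]$. A
one-dimensional potential well always binds, so $-\Delta-h(z)$ is
negative on some compactly supported test function. The second
variation at $\rho_R$ is nonnegative. Hence neither $\rho_R$, for large
$R$, nor any of its local limits is identically zero. Since
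$|\Delta\rho_R|\le\rho_R$, Harnack's inequality and interior estimates
give positivity, the gradient bound and $C^1_{\rm loc}$ compactness.

On the ball of radius $r=|z(x_0)|/2$ about $x_0$ we have
$\eta_R\le C/r^2$. There $C'r/(r^2-|x-x_0|^2)$ is a supersolution if
$C'^2\ge8+C$. This Keller-Osserman comparison gives
$\rho_R(x_0)\le C'/r$.

Let $\rho_1,\rho_2$ be positive solutions of the limiting equation that
obey \eqref{decay}. Their ratio $q=\rho_2/\rho_1$ satisfies
$\nabla\cdot(\rho_1^2\nabla q)=\rho_1^4q(q^2-1)$. Testing with
$\zeta^2(q-1)_+$ gives
\[
\int\zeta^2\rho_1^4\,q(q+1)(q-1)_+^2\le\int\rho_2^2|\nabla\zeta|^2 .
\]
Since $\int_{|x|<r}\rho_2^2\le Cr^2$, a logarithmic cutoff $\zeta$ makes
the right side tend to zero. So $q\le1$, and $q=1$ by symmetry. The limit
is therefore unique, and hence depends only on $z$.
\end{proof}

Following \cite{LM}, write a real field as $\phi=\rho_Rw$. Integrating
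by parts with the equation for $\rho_R$, first for compactly supported
$\phi$ and then by density, we find
\begin{gather*}
E_{\eta_R}[\phi]=E_{\eta_R}[\rho_R]+F[w],\qquad F[w]=\int e(w),\\
e(w)=\tfrac12\rho_R^2|\nabla w|^2+\tfrac14\rho_R^4(1-w^2)^2 .
\end{gather*}
Truncating $w$ to $[-1,1]$ lowers $F$. By \eqref{decay}, the weight
$\rho_R^2$ is integrable across the wall, which will control the
massless tails.

The next lemma is a variant of the Liouville argument of \cite{Liou}.

\begin{lemma}\label{l2}
Let $V$ be bounded, and suppose that
$Q(\xi)=\int|\nabla\xi|^2+V\xi^2\ge0$ for all compactly supported $\xi$.
If $\Delta\sigma=V\sigma$ on $\R^3$ and
$\int_{K<|x|<2K}\sigma^2=o(K^2)$, then $\sigma$ vanishes everywhere or
nowhere.
\end{lemma}

\begin{proof}
Let $\sigma_\pm$ be the positive and negative parts, and let $\zeta$ be
a cutoff between the radii $K$ and $2K$. Then
$Q(\zeta\sigma_\pm)=\int\sigma_\pm^2|\nabla\zeta|^2\to0$. By the
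Cauchy-Schwarz inequality for $Q$, both $\sigma_\pm$ solve the equation.
The strong maximum principle makes each of them zero or strictly
positive.
\end{proof}

Consider now the flat wall, with weight $\rho(z)$ and tangential
coordinates $y\in\R^2$. Define the tension by
\[
T=\inf\int e(W)\,ds\,dz ,
\]
over Lipschitz profiles $|W(s,z)|\le1$ that equal $\sgn s$ for large
$|s|$. It is finite, and the Bogomolny bound gives
$T\ge\frac{2\sqrt2}{3}\int\rho^3dz>0$.

Call $W:\R^3\to[-1,1]$ a \emph{flat minimizer} if no compactly supported
change lowers its energy. Since $|\Delta(\rho W)|\le\rho$, flat
minimizers have uniformly bounded gradients and form a compact set in
$C^1_{\rm loc}$. We classify them as follows.

In a cube of side $2K$ centered on the wall, replace $W$ by $1$,
interpolating in a layer of unit width. By \eqref{decay} this costs at
most $CK$, so the energy of $W$ in the cube is at most $CK$. In
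particular, the only flat minimizers independent of $y$ are $\pm1$.
Moreover, Lemma~\ref{l2} applies to every tangential derivative of
$\rho W$. One such derivative vanishes at the origin, and hence
everywhere. Thus any other flat minimizer is a straight string
$W(s,z)$, with $s$ a Cartesian coordinate in the wall and
$\partial_sW>0$. Its limits as $s\to\pm\infty$ are flat minimizers
independent of $y$, so they equal $\pm1$. Cutting $W$ off to $\sgn s$ at
large $|s|$ costs arbitrarily little, by dominated convergence. Its
energy per unit length is therefore at least $T$.

Given $\delta>0$, for all large $K$ every flat minimizer with $W(0)=0$
satisfies
\begin{gather}
\int_{|y|<K,\,|z|<K}e(W)>2K(T-\delta),\label{core}\\
\sup_{|s|\ge K-1}\int\rho^2\left(|\nabla W|^2+|W-\sgn s|^2\right)dz<\delta .
\label{tail}
\end{gather}
The uniformity in $W$ comes from Dini's theorem on this compact family.
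Indeed, the left side of \eqref{core} divided by $2K$ increases with
$K$, and $W$ increases with $s$. In \eqref{tail} we also use interior
estimates for the gradient, and \eqref{decay} for large $|z|$.

Return to the curved host. Call $|w|\le1$ a \emph{quasi-minimizer} if,
with $M$ independent of $R$, we have $F[w]\le MR$ and
\begin{equation}
F[w]\le F[w']+\frac MR\int_{|z|<1}|w-w'|\quad\text{for all }w'.
\label{quasi}
\end{equation}

\begin{lemma}\label{l3}
Along any sequence of quasi-minimizers with $R\to\infty$, the string $Z$
is eventually regular, its length obeys $T|Z|\le(1+o(1))F[w]$, and no
component has length $o(R)$.
\end{lemma}

\begin{proof}
By \eqref{quasi}, $\phi=\rho_Rw$ solves the field equation up to a
source of size $C/R$ supported in $|z|\le1$. Hence
$|\Delta\phi|\le C\rho_R$ and $|\nabla w|\le C$. Seen from any points of
$Z$, a subsequence converges in $C^1_{\rm loc}$ to a flat minimizer with
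$W(0)=0$. So $Z$ is regular. For fixed $K$, within distance $10K$ of any
of its points, it is a single arc which is $C^1$-close to a straight
line.

For $x_0\in Z$, let $P(x_0)$ consist of the points with $|z|<K$ whose
projection to $\Sigma_R$ lies within distance $K$ of $x_0$. By
\eqref{core} and Fubini's theorem,
\begin{align}
2K(T-\delta-o(1))|Z|&\le\int_Z dx_0\int_{P(x_0)}e(w)\nonumber\\
&\le(2K+o(1))F[w].\label{avg}
\end{align}
This proves the length bound.

Suppose that a component $\gamma$ has length $\ell=o(R)$. The local
picture forces $\ell\to\infty$, and $\gamma$ bounds a disc of area at
most $C\ell^2$. Let $s$ be the signed distance to $\gamma$ on
$\Sigma_R$, positive outside the disc and extended along the normals. We
may assume that $w$ has the sign of $s$ near $\gamma$. Put
\[
\tilde w=1+\theta(s)\,(w\sgn s-1),
\]
where $\theta$ rises linearly from $0$ for $|s|\le K$ to $1$ for
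$|s|\ge K+1$. This erases $\gamma$ and reverses the sign of $w$ inside
it. Let $w'=\tilde w$ for $|z|\le\ell$ and $w'=w$ for $|z|\ge\ell+1$,
with linear interpolation in between.

In $|s|\le K$, $|z|\le\ell$ we gain at least $(T-\delta-o(1))\ell$, as in
\eqref{avg}. The two collars $K\le|s|\le K+1$ have area at most $C\ell$,
with $C$ independent of $K$. By \eqref{tail} and \eqref{decay} they cost
at most $(C\delta+o(1))\ell$. The layers $\ell\le|z|\le\ell+1$ cost
$C\ell^2\cdot\ell^{-2}$. Elsewhere the energy density is unchanged. The
last term in \eqref{quasi} is $O(\ell^2/R)=o(\ell)$. For small $\delta$
this contradicts \eqref{quasi}.
\end{proof}

We next specify the curves. Let $\Gamma=\bigcup\Gamma_i\subset\Sigma$ be
a link of non-contractible loops which bounds a region of $\Sigma$. Call
it \emph{trapped} in either of two cases:
\begin{enumerate}
\item[(I)] no two components are isotopic on $\Sigma$;
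\item[(II)] the $\Gamma_i$ are cores of disjoint annuli $O_i$ with
geodesic boundaries, and each is shorter than both boundary curves of
its annulus.
\end{enumerate}
In case (I) put $O_i=\Sigma$. Let $L_i$ be the least length of a loop
homotopic to $\Gamma_i$ in $O_i$, and let $L=\sum L_i$.

The loops attaining $L_i$ form a compact set of closed geodesics. In
case (II) they avoid $\partial O_i$, because tangent geodesics coincide.
They are simple, because otherwise they would contain a shorter
non-contractible loop. In case (I) we use the following result
\cite{FHS}. On a closed orientable surface, shortest loops in the class
of a simple non-contractible loop are simple, and two distinct such
loops are disjoint whenever their classes have disjoint representatives.

In both cases, choosing one shortest loop for each $i$ gives a link
isotopic to $\Gamma$ on $\Sigma$; for (I) see \cite{FM}. Let
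$\mathcal M$ be the compact family of all regions bounded by such links.
It is closed under complements. For a region $B\subset\Sigma$, put
$d(B)=\min_{A\in\mathcal M}|A\triangle B|$, the least area of the
symmetric difference.

\begin{lemma}\label{l4}
There is $m_0>0$ with the following property. Suppose that regions $B_n$
with $C^1$ boundaries satisfy $d(B_n)\le4m_0$ and
$|\partial B_n|\le L+o(1)$. Then $d(B_n)\to0$ and $|\partial B_n|\to L$.
For large $n$, $\partial B_n$ consists of a link isotopic to $\Gamma$
and other loops of total length $o(1)$.
\end{lemma}

\begin{proof}
Choose $a>0$ so that, for all $A\in\mathcal M$, the normal geodesic
segments of half-length $a$ through $\partial A$ sweep out disjoint
annuli $N_i\subset O_i$. We measure sets of segments by arc length on
$\partial A$. Put $4m_0=b^2$ with $b\ll a$, and let $|A\triangle B|\le
b^2$.

A segment that does not meet $\partial B$ within distance $b$ of
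$\partial A$ has a piece of length $b$ in $A\triangle B$. Such segments
have measure at most $Cb$. Projection to $\partial A$ is
$(1+Cb)$-Lipschitz in the $b$-neighborhood of $\partial A$. So
$\partial B$ has length at least $L-Cb$ in that neighborhood, and at most
$Cb+o(1)$ outside it. In particular, a component that enters the
neighborhood cannot leave its annulus $N_i$.

Apart from a set of measure $Cb+o(1)$, the segments do not meet
$\partial B$ at distances between $b$ and $a$, and $B$ agrees with $A$
on those outer pieces. Such a segment has one end in $B$ and one end
outside $B$, and it meets only components lying in $N_i$. Loops
contractible in $N_i$ cannot separate its ends. Hence each $N_i$
contains a non-contractible component, whose length is at least $L_i$.

These components use up all but $o(1)$ of the length. By the
Arzel\`a-Ascoli theorem they converge uniformly, along subsequences, to
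shortest loops. The remaining loops bound discs of total area $o(1)$.
Thus $d(B_n)\to0$.
\end{proof}

\begin{theorem}\label{t1}
Let $\Gamma$ be a trapped link on $\Sigma$. For all large $R$,
$E_{\eta_R}$ has a well with barrier at least $cR$. Every minimizer in
it is real and has a regular domain string isotopic on $\Sigma_R$ to
$R\Gamma$. Its energy above the ground state is $(TL+o(1))R$.
\end{theorem}

\begin{proof}
Let $\chi_A$ be $1$ on $RA$ and $-1$ on the rest of $\Sigma_R$, extended
along the normals. For $w=\phi/\rho_R$ define
\[
m(w)=\min_{A\in\mathcal M}\frac1{4R^2}\int_{|z|<1}|\tau w-\chi_A| .
\]
This functional is weakly continuous and unchanged by truncation. For a
quasi-minimizer, let $RB=\{w>0\}\cap\Sigma_R$. Integration along the
normals gives
\[
\int_{|z|<1}|w-\chi_B|^2\le C\int_{|z|<1}(\partial_zw)^2+(1-w^2)^2\le CR ,
\]
so $m(w)=d(B)+o(1)$.

\emph{Upper bound.} Take $A\in\mathcal M$ and an almost optimal profile
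$W$ in the definition of $T$. Put $w=W(s,z)$ for $|z|\le R^{3/4}$, with
$s$ the signed distance to $R\,\partial A$, positive in $RA$. Cut it off
to $1$ in a unit layer, at a cost $O(R^2R^{-3/2})$. This gives fields
with $m\to0$ and $F\le(TL+o(1))R$.

\emph{Barrier.} We claim that, for large $R$,
\begin{equation}
F[w]\ge(TL+c)R\quad\text{if }m_0\le m(w)\le3m_0 .
\label{barrier}
\end{equation}
Otherwise there is a sequence with $F\le(TL+o(1))R$ and
$m\to\mu\in[m_0,3m_0]$. As in the selection principle of \cite{CiLe},
replace it by minimizers of
\[
F[w]+\frac{2TL}{m_0}\,R\,|m(w)-\mu| .
\]
These are quasi-minimizers with $F\le(TL+o(1))R$ and
$|m-\mu|\le m_0/2+o(1)$. Lemma~\ref{l3} gives $|\partial B|\le L+o(1)$.
Lemma~\ref{l4} then gives $m\to0$, a contradiction.

\emph{The well.} The set $\{m\le2m_0\}$ is weakly closed, so it is a
well by the two bounds just proved. Its minimizers are real, with
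$|w|\le1$ and $m<m_0$. They obey \eqref{quasi} with $M\ge2TL/m_0$,
because any competitor outside the well has
$\int_{|z|<1}|w-w'|\ge m_0R^2$. By Lemmas~\ref{l3} and~\ref{l4}, $Z$
consists of a link isotopic to $R\Gamma$ and loops of length $o(R)$.
Lemma~\ref{l3} excludes the latter and gives $F\ge(TL-o(1))R$.
\end{proof}

\section{Knotted domain strings}

Theorem~\ref{t1} reduces the construction of stable knots to finding
trapped curves on a surface.

The first examples are the linked pairs of \cite{EG}. On a torus of
revolution, take a shortest loop with coprime winding numbers $(p,q)$
and poloidal number $p\ne0$. Its rotated copies cover the torus, and any
two are equal or disjoint \cite{FHS}. Choose two disjoint annuli bounded
by such copies, and one more copy inside each. A closed space curve has
nonzero curvature somewhere, and for a geodesic the curvature vector is
normal to the surface. Pushing the surface slightly in that direction
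shortens the inner copy. Thus two arbitrarily shallow dents produce
case (II), and the $(p,q)$ string and anti-string are stable for large
$R$.

On hosts of higher genus, neither dents nor an anti-string are needed,
since one non-contractible loop can separate the two domains. Call
$\Sigma$ \emph{unknotted} if it bounds a handlebody on both sides in
$S^3$.

\begin{corollary}\label{c1}
Let $\Sigma$ be any unknotted surface of genus at least $c+2$. For all
large $R$, every link having a connected diagram with at most $c$
crossings is the domain string of a stable solution on $\Sigma_R$.
\end{corollary}

\begin{proof}
Apply Seifert's algorithm to a connected diagram with $c'\le c$
crossings and $n$ Seifert circles. It gives a connected orientable
surface spanning the link, with Euler characteristic $n-c'$, whose
exterior is a handlebody. The boundary of its thickening is an unknotted
surface of genus $c'-n+1$. The link lies on this surface and divides it
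into two copies of the Seifert surface.

Add a trivial handle to each copy, and further ones until the genus of
$\Sigma$ is reached. Neither domain is now a disc or an annulus. Hence
no component is contractible and no two are isotopic, which is case (I).
Unknotted surfaces of equal genus are isotopic in $S^3$ \cite{Wald}, so
the link can be transferred to $\Sigma$. Apply Theorem~\ref{t1} to each
of the finitely many links.
\end{proof}

The added handles are unnecessary if the Seifert surface is neither a
disc nor an annulus. Thus the trefoil ($c'=3$, $n=2$) and the
figure-eight knot ($c'=4$, $n=3$) are stable single strings on any large
unknotted host of genus two. The Borromean rings ($c'=6$, $n=3$) appear
at genus four.

\section{Stability}

Two questions remain: whether the dents in the torus were necessary, and
whether the strings survive when the host can move. The first is settled
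by a symmetry argument of the kind used in \cite{Matano}.

\begin{proposition}
Let $0\le\eta\le1$ be smooth, square integrable and axially symmetric.
Every static solution of finite energy that is not axially symmetric has
a negative mode.
\end{proposition}

\begin{proof}
Testing the field equation with $\phi_2$ and using \eqref{im} shows that
$\phi$ is real. Testing with $\phi-\tau\phi$ shows that $|\phi|\le1$. The
azimuthal derivative $\sigma=\partial_\varphi\phi$ solves
$\Delta\sigma=(3\phi^2-\eta)\sigma$, and
\[
\int_{K<|x|<2K}\sigma^2\le4K^2\int_{|x|>K}|\nabla\phi|^2=o(K^2).
\]
It vanishes somewhere on each circle about the axis. If there is no
negative mode, Lemma~\ref{l2} gives $\sigma\equiv0$.
\end{proof}

Hence, on the frozen round ring of \cite{EG}, all solutions with
$p\ne0$ are saddle points, although they may well be long-lived.

For the second question, take four complex host fields and
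\begin{equation}
\mathcal{L}_1=\sum_{j=0}^3\left(|\partial_\mu\psi_j|^2-U(|\psi_j|)\right)
-\mathcal G-\tfrac12\eta .
\label{L1}
\end{equation}
Here $U$ is smooth, even and nondecreasing on $[0,\infty)$, with
$U(s)=s^2$ for $|s|\le\frac12$ and $U(s)=1$ for $|s|\ge1$. Such flat
potentials support $Q$-balls of arbitrarily large size and amplitude
\cite{DKS}. The functions $\mathcal G$ and $\eta$ depend on
$|\psi|=(|\psi_0|,\dots,|\psi_3|)$. The host surface of a solution is the
set where $\eta[\psi]$ is maximal. Wells now refer to the variables
$(|\psi|,\phi)$ and to the energy at fixed $U(1)$ charges $Q_j$.

\begin{theorem}\label{t2}
There are smooth functions $\mathcal G\ge0$ and $0\le\eta\le1$ such that
the single theory \eqref{L2}, \eqref{L1} has, for every link, a stable
stationary soliton whose domain string is regular and isotopic to that
link.
\end{theorem}

The idea is to lock four overlapping $Q$-balls into a rigid body. Their
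amplitudes then serve as coordinates, in which a host surface of any
shape can be drawn. We first treat one link, and combine all links in the
last step.

\begin{proof}
Let $f_*(r)=\sin(\pi r)/(\pi r)$ for $r\le1$, and $f_*=0$ for $r\ge1$.
Let $a_j$ be the vertices of a regular tetrahedron with
$|a_j|=\frac12$. Put $Y_j(x)=f_*(|x-a_j|)$, and let $D$ be the
intersection of the four open unit balls about the $a_j$. Distances to
the $a_j$ determine a point, so $Y$ embeds $D$ as a smooth hypersurface
$S\subset(0,\infty)^4$. Extend its inverse to a smooth map $X$ on a
neighborhood of $S$.

Take a host from Corollary~\ref{c1} with $\eta_R=h(z)$, where $h$ has
compact support and equals $1$ only at $z=0$. Choose $\kappa$ so small
that $\tilde\eta(x)=\kappa^{-2}\eta_R(x/\kappa)$ is supported in $D$. By
scaling, $E_{\tilde\eta}$ has a well $\{m\le2m_0\}$. Fix a minimizer
$u_*$ in it. By \eqref{barrier}, there is $E_b>0$ such that
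\begin{equation}
E_{\tilde\eta}[u]\ge E_{\tilde\eta}[u_*]+E_b
\quad\text{if }m_0\le m(u)\le3m_0 .
\label{bar2}
\end{equation}

Choose smooth $G,H\ge0$ with compact supports in $(0,2)^4$ as follows.
The function $G$ vanishes on $S$ and, near $Y(0)$, is positive off $S$.
The function $H$ is $\tilde\eta\circ X$ times a cutoff equal to $1$ near
$Y(\supp\tilde\eta)$. For large $\Lambda$ set
\[
\mathcal G=G(|\psi|/\Lambda),\quad \eta=\Lambda^{-2}H(|\psi|/\Lambda),
\quad Q_j=4\Lambda^4 .
\]
Write $|\psi_j|=\Lambda f_j(x/\Lambda)$ and
$\phi=\Lambda^{-1}u(x/\Lambda)$. We have
$\int|\dot\psi_j|^2\ge Q_j^2/(4\int|\psi_j|^2)$. The energy is therefore
at least $\Lambda^3\mathcal E$, where
\begin{gather*}
\mathcal E=\sum_jI_\Lambda[f_j]+\int\Big(G(f)+\frac{H(f)}{2\Lambda^2}\Big)
+\frac{E_{H(f)}[u]}{\Lambda^4},\\
I_\Lambda[f]=\int\left(|\nabla f|^2+U(\Lambda f)\right)+\frac4{\int f^2}.
\end{gather*}
Equality holds for static $\phi$ and uniformly rotating phases of the
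$\psi_j$. For a small $\delta$, fixed before $\Lambda$, let
\[
\mathcal K=\{f_j\ge0,\ \|f-Y\|_{H^1}\le\delta,\ m(u)\le2m_0\}.
\]
Let $\mathcal N$ be the union of the images of $\mathcal K$ under
Euclidean motions. We show that $\mathcal N$ is a well.

\emph{Step 1: the host is rigid.} Testing with $(Y,u_*)$ gives
$\inf_{\mathcal K}\mathcal E\le4I_*+o(1)$ as $\Lambda\to\infty$, where
$I_*=16\pi/3$. Consider any sequence in $\mathcal K$ with
$\mathcal E\le4I_*+o(1)$. Put $\hat f=(f_j-1/\Lambda)_+$ and
$N=\int\hat f^2$. Then
$\int(f_j-\hat f)^2\le4\Lambda^{-2}\int U(\Lambda f_j)\to0$.

Let $\Omega=\{\hat f>0\}$ have volume $4\pi r^3/3$ and lowest Dirichlet
eigenvalue $\lambda$. A Lipschitz truncation of $\hat f$ makes $\Omega$
open, at a cost $o(1)$. The Faber-Krahn inequality
$\lambda\ge\pi^2/r^2$ gives
\[
I_\Lambda[f_j]+o(1)\ge\lambda N+\frac4N+|\Omega|
\ge\frac{4\pi}r+\frac{4\pi r^3}3\ge I_* .
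\]
All these inequalities must become equalities in the limit. Thus
$r\to1$, $\lambda\to\pi^2$, $N\to2/\pi$ and $\int G(f)\to0$.

By \cite{BDV}, $r^2\lambda-\pi^2$ is at least
$c(|\Omega\triangle\Omega^*|/|\Omega|)^2$ for some ball $\Omega^*$ of
the same volume. So, along a subsequence, $\Omega$ converges in measure
to a unit ball. Its center $c_j$ is near $a_j$ for small $\delta$. By
the Sobolev and Rellich theorems, $f_j$ converges in $L^2$. The limit is
the first eigenfunction of that ball with $N=2/\pi$, namely
$f_*(|x-c_j|)$. Convergence of the energies upgrades this to $H^1$.

By Fatou's lemma, $G$ vanishes on the limit. Hence for each $x$ near $0$
there is a point $g(x)$ with $|x-c_j|=|g(x)-a_j|$ for all $j$.
Subtracting the squares of these equations shows that $g$ is affine. Any
one of them then shows that $g$ is an isometry. Thus $f\to Y\circ g$ in
$H^1$, and $g$ is close to the identity for small $\delta$.

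\emph{Step 2: the barrier.} Take a sequence in $\mathcal K$ with
\begin{equation}
\mathcal E\le\inf\nolimits_{\mathcal K}\mathcal E+\tfrac12\Lambda^{-4}E_b .
\label{low}
\end{equation}
Compose the fields with $g^{-1}$ to obtain $(f',u')$ with $f'\to Y$.
Compare with $(f',u_*)\in\mathcal K$. The host terms cancel, leaving
$E_{H(f')}[u']\le E_{H(f')}[u_*]+E_b/2$. Since $H(f')\to\tilde\eta$ in
$L^2$,
\[
E_{\tilde\eta}[u']\le E_{\tilde\eta}[u_*]+\tfrac12E_b+o(1).
\]
This bounds $\|\nabla u'\|_{L^2}$ independently of $\delta$. For small
$\delta$ the motion $g$ therefore changes $m$ by less than $m_0$. So
$m(u')\le3m_0$, and \eqref{bar2} gives $m(u')<m_0$.

It follows that, for large $\Lambda$, every configuration satisfying
\eqref{low} can be moved into the interior of $\mathcal K$. The barrier
of $\mathcal N$ is thus at least $\Lambda^{-4}E_b/2$. For exact
minimizers the term $E_b/2$ is absent. In that case $u'$ converges,
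along subsequences, to a minimizer in the frozen well.

\emph{Step 3: compactness.} Fix a large $\Lambda$. A minimizing sequence
in $\mathcal K$ has a weak subsequential limit $(f,u)\in\mathcal K$.
Write its $j$th host field as $f_j+r_n$, where $r_n\rightharpoonup0$ and
$\|r_n\|_{H^1}\le2\delta$. For small $\delta$ we have
$\omega_j^2=4/(\int f_j^2)^2<10$, since its value at $Y$ is $\pi^2$. The
Brezis-Lieb lemma \cite{BL} and the convexity of $4/N$ give
\begin{multline*}
I_\Lambda[f_j+r_n]-I_\Lambda[f_j]\\
\ge\int\left(|\nabla r_n|^2+U(\Lambda r_n)-10r_n^2\right)+o(1).
\end{multline*}
For $\Lambda\ge4$ we have $11r^2\le U(\Lambda r)+Cr^6$, with $C$
independent of $\Lambda$. To see this, consider $|r|\le1/(2\Lambda)$,
$1/(2\Lambda)\le|r|\le1/7$ and $|r|\ge1/7$ separately. By Sobolev's
inequality, the integral is at least $\frac12\|r_n\|_{H^1}^2$ for small
$\delta$. The other terms of $\mathcal E$ are lower semicontinuous.
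Hence $(f,u)$ is a minimizer and the convergence is strong. So
$\mathcal N$ is a well.

\emph{Step 4: the knot type.} At a minimizer, $u$ is real with
$u^2\le\sup H$, and
\begin{equation}
\Delta f_j=\tfrac12\Lambda U'(\Lambda f_j)-\omega_j^2f_j+k_j .
\label{EL}
\end{equation}
The term $k_j$ is uniformly bounded and vanishes unless
$f\in\supp G\cup\supp H$. As $-\Delta f_j\le10f_j+C$, the $L^2$ bound on
$f_j$ gives a uniform pointwise bound.

The gradient is also bounded uniformly in $\Lambda$, by the argument of
\cite{BCN}. Where $f_j\le1/\Lambda$, rescale lengths and field by
$\Lambda$ and apply the Harnack and gradient estimates. Now let $x$ lie
at distance $0<t<1$ from that set. Harnack's inequality, together with
Hopf's barrier at the nearest point, gives $f_j(x)-1/\Lambda\le Ct$, and
hence $|\nabla f_j(x)|\le C$. For $t\ge1$, interior estimates suffice.

Consequently $f\to Y$ uniformly on $\R^3$, after the motion of Step~2.
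On compact subsets of $D$ the first term on the right of \eqref{EL}
vanishes for large $\Lambda$. There $f$ and $u$ converge in $C^1$. The
host surface $\{X(f(x))\in\kappa\Sigma_R\}$ is thus $C^1$-close to
$\kappa\Sigma_R$. Regular zero sets persist under $C^1$ perturbations,
so the string has the required type.

\emph{Step 5: the range of the host fields.} The four unit spheres about
the $a_j$ have no common point. Fix $a\le\frac12$ so small that no $x$
has all four distances $|x-a_j|$ in $[1-2a,1+2a]$. We claim that, for
large $\Lambda$,
\begin{equation}
f_j(x_0)<1/\Lambda\quad\text{if }|x_0-a_j|\ge1+2a .
\label{out}
\end{equation}

Define a $C^1$ radial function $\xi$ on a ball of radius
$4a/3+1/\Lambda$. It equals $1/(4\Lambda)$ for $r\le a$. It has
$\xi''=\Lambda/8$ on the next interval, of length $1/\Lambda$, and
$\xi''=-3/(8a)$ on the last, of length $a/3$. On the first two pieces,
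$\Delta\xi\le\Lambda/8+1/(4a)$ and
$\frac12\Lambda U'(\Lambda\xi)\ge\Lambda/4$. On the last,
$\Delta\xi\le-1/(8a)$ and $\xi\le a/48+1/\Lambda$. So
\[
\Delta\xi<\tfrac12\Lambda U'(\Lambda\xi)-10\xi
\]
throughout, and $\xi\ge a/48$ on the boundary.

Outside the unit ball about $a_j$, $f_j$ is uniformly small. There
$k_j=0$, and $f_j$ obeys the opposite inequality. Also $f_j\to0$ at
infinity, since it is Lipschitz and square integrable. Slide the center
of $\xi$ radially from infinity to $x_0$. Initially $\xi>f_j$. A first
contact cannot occur on the boundary, nor, by the maximum principle,
inside. This proves \eqref{out}.

If all $f_j(x)\ge1/\Lambda$, our choice of $a$ now forces
$|x-a_j|<1-2a$ for some $j$. In the original units, with
$c_0=f_*(1-2a)/2$, we conclude that at every point
\begin{equation}
\begin{gathered}
\max_j|\psi_j|\le2\Lambda,\\
\min_j|\psi_j|<1\quad\text{or}\quad\max_j|\psi_j|\ge c_0\Lambda .
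\end{gathered}
\label{range}
\end{equation}

\emph{Step 6: all links at once.} Enumerate the link types, with
functions $G_n,H_n$ as above. Put
$J_n=\Lambda_n(\supp G_n\cup\supp H_n)$ and $\Lambda_0=1$. Choose
$\Lambda_n$ inductively, so large that Steps~1--5 apply and
\[
H_n\le\Lambda_n^2,\quad c_0\Lambda_n>2\Lambda_{n-1},\quad
J_n\subset(2\Lambda_{n-1},2\Lambda_n)^4 .
\]
The sets $J_n$ are disjoint and escape to infinity. Hence
\[
\mathcal G=\sum_nG_n(|\psi|/\Lambda_n),\quad
\eta=\sum_n\Lambda_n^{-2}H_n(|\psi|/\Lambda_n)
\]
are smooth, and $0\le\eta\le1$.

By \eqref{range}, the minimizers for the $n$th link never take values in
$J_k$ with $k\ne n$. Their energy and host surface are therefore the
same in the full theory. For any configuration with real
$|\phi|\le1$, the terms with $k\ne n$ can only raise the energy, because
\[
\mathcal G+\tfrac12\eta+\tfrac14(\eta-\phi^2)^2\ge\tfrac14\phi^4 .
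\]
This is the purpose of the last term in \eqref{L1}. Finally, replacing
$\phi$ by $\tau\phi$ leaves $m$ unchanged in every frame, and lowers the
full energy as in \eqref{trunc}. So the $n$th well keeps its minimizers,
its barrier and the compactness of its minimizing sequences in the full
theory.
\end{proof}

The energy in each well depends continuously on the charges. The
nonlinear stability therefore extends to perturbations that change the
$Q_j$ slightly.

\section{Conclusions}

We have shown that the Wess-Zumino domain strings of \cite{EG} realize
every knot and link as a local minimum of the energy. Axial symmetry of
the host prevents this, while handles make it possible. With a dynamical
host, all knots and links coexist in one relativistic theory with
canonical kinetic terms, a smooth nonnegative potential and a unique
vacuum.

These solitons are non-topological, and their stability is classical, so
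decay by tunneling is not excluded. Our compactness arguments give no
explicit values for the required sizes. The potential in
Theorem~\ref{t2} is non-polynomial and is designed to contain a sequence
of host shapes. It remains open whether a polynomial potential, or the
Faddeev-Skyrme model, supports all knots. Theorem~\ref{t1} needs no such
design, and the $Q$-solitons of arbitrary genus proposed in \cite{BoSh}
are natural candidates for its hosts.

\end{document}
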